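\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amscd}
\usepackage{palatino}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[The equivariant $K$-theory ring of $\Omega SU(2)$]
{A Mayer--Vietoris computation of the equivariant $K$-theory ring of
$\Omega SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{equivariant $K$-theory, based loop group, Mayer--Vietoris sequence}
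\subjclass[2020]{Primary: 55N15; Secondary: 19L47, 55P35}

\begin{abstract}
Let $G=SU(2)$ act by conjugation on its based loop space $\Omega G$.
Harada, Jeffrey and Selick identified the $R(G)$-algebra
$K_G^*(\Omega G)$ with an inverse limit of the symmetric subalgebras of
the rings $K_G^*((\PP^1)^{2r})$. We give a short proof of their theorem.
We filter the paths in $G=S^3$ by the number of times they cross from one
pole to the other, and compute the $K$-theory of each stage from that of
the previous one by a single Mayer--Vietoris sequence. Beyond the formal
properties of a cohomology theory, the only input is the formula for
$K_G^*(X\times\PP^1)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=SU(2)$. Conjugation makes the space $\Omega G$ of continuous loops
based at the identity into a $G$-space. The cohomology ring of
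$\Omega G=\Omega S^3$ has long been known to be a divided polynomial
algebra, which is the same thing as the degreewise inverse limit of the
symmetric parts of the rings $H^*((S^2)^n)$. Harada, Jeffrey and Selick
\cite[Theorem~1.1]{HJSproduct} discovered that this description has a
counterpart in equivariant $K$-theory. The purpose of this note is to
give a short and self-contained proof of their result, which reads as
follows.

\begin{theorem}[Harada--Jeffrey--Selick]\label{thm:main}
There is an isomorphism of $R(G)$-algebras
\[
K_G^*(\Omega G)\cong
\varprojlim_r\,\Bigl(K_G^*\bigl((\PP^1)^{2r}\bigr)\Bigr)^{S_{2r}},
\]
and both sides vanish in odd degree. Here
\[
K_G^*\bigl((\PP^1)^{2r}\bigr)=
R(G)[L_1,\dots,L_{2r}]\big/\bigl(L_j^2-vL_j+1,\ 1\le j\le 2r\bigr),
\]
where $v$ is the standard representation and $L_j$ is the tautological
line bundle of the $j$th factor for even $j$, and its inverse for odd
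$j$. The invariants are the symmetric polynomials in the $L_j$. They have
the elementary symmetric polynomials $s_0,\dots,s_{2r}$ as an
$R(G)$-basis, and the maps of the inverse system are
\begin{equation}\label{eq:system}
i^*(s_k)=s'_k+v\,s'_{k-1}+s'_{k-2},
\end{equation}
where $s'_k$ is the $k$th elementary symmetric polynomial in the $2r-2$
generators of the preceding ring, and is zero unless $0\le k\le 2r-2$.
\end{theorem}

The original proof occupies two papers. In \cite{HJSmodule}, $\Omega G$
is shown to be equivariantly equivalent to the space of polynomial loops,
and the quotients of the degree filtration of that space are identified
with Thom spaces. In \cite{HJSproduct}, the stages of this filtration are
compared with $(\PP^1)^{2r}$, first in rational torus-equivariant
cohomology and then in $K$-theory, through a Chern character and
determinant calculation followed by passage to Weyl invariants. There are
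other descriptions of the torus-equivariant $K$-theory of affine
Grassmannians, by localization and Schubert calculus
\cite{KK,HHH,LSS,Baldwin} and, with complex coefficients, by affine
blowups \cite{Lowit}. These also rest on the polynomial model and its
Schubert varieties.

Here is an outline of our argument, which works with continuous paths and
with the group $G$ throughout. Let $X_n$ be the space of paths from $1$
to $(-1)^n$ which cross between the poles $\pm1$ at most $n$ times. The
$X_{2r}$ are open subsets exhausting $\Omega G$. Running along $n$
meridians in succession defines a map $\Phi_n:(\PP^1)^n\to X_n$. A
meridian followed by its reverse can be shrunk away. This forces the
image of $\Phi_n^*$ to be symmetric, and it also gives \eqref{eq:system}.
The Mayer--Vietoris sequence of a contractible space of paths gives an
exact sequence
\[
0\to R(G)\to K_G^*(X_n)\to K_G^*(X_{n-1})\to0 .
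\]
The symmetric polynomials fit into a matching sequence, with
$s_k\mapsto s_{k-1}$, and the five lemma completes an induction on $n$.
No result of \cite{HJSmodule} or \cite{HJSproduct} is used, and we need
no prior knowledge of the homology or the cells of $\Omega G$.

The ideas have well-known ancestors. Decomposing the path space of a
suspension over the two cones is a standard way to prove the theorem of
Bott and Samelson \cite{BS53}, and the $\Phi_n$ are their cycles of
broken geodesics \cite{BS58}. The $X_n$ play the part of the James
filtration \cite{James}, which is not available here because $\PP^1$ has
no $G$-fixed point. The closest construction we know is W\"arn's zigzag
construction \cite{Warn}. It approximates the path spaces of a homotopy
pushout by zigzags of bounded length, and the homotopy pushout square
behind Proposition~\ref{prop:exact} has the form of those occurring
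there. W\"arn builds the stages abstractly and identifies their colimit
by descent. Our stages are open subsets of the path spaces themselves, so
no comparison theorem is required.

\bigskip
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item Maps and homotopies between $G$-spaces are equivariant. The
projection of a product onto its first factor is written $\pr$.
\item $K_G^*$ is $\Z/2$-graded, and $K_G^*(\pt)=R(G)=\Z[v]$ lies in even
degree.
\item $\gamma$ is the tautological line bundle on $\PP^1=\PP(v)$. From
$\gamma\oplus\gamma^\perp=v$ and $\Lambda^2v=1$ we get
$\gamma^\perp\cong\gamma^{-1}$ and $\gamma+\gamma^{-1}=v$.
\end{itemize}

\section{Background}\label{sec:background}

This section states the general facts we use and fixes notation for
paths.

\subsection{Equivariant $K$-theory}

We use representable equivariant $K$-theory \cite[Chapter~XIV]{May}. It
is a multiplicative cohomology theory on $G$-CW complexes which takes
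disjoint unions to products and agrees with the theory of \cite{Segal} on
finite complexes. It is extended to all $G$-spaces by $G$-CW
approximation. (The spaces in Theorem~\ref{thm:main} already have the
$G$-homotopy type of $G$-CW complexes \cite{Waner}.) We need three
standard properties.

\begin{itemize}
\item[(K1)] A cover of a $G$-space by two invariant open sets has a long
exact Mayer--Vietoris sequence.
\item[(K2)] If $Y$ is the union of invariant open sets
$Y_0\subset Y_1\subset\cdots$ and the restrictions
$K_G^*(Y_{r})\to K_G^*(Y_{r-1})$ are onto, then restriction gives
$K_G^*(Y)\cong\varprojlim K_G^*(Y_r)$.
\item[(K3)] Let $L$ be $\gamma$ or $\gamma^{-1}$. Every element of
$K_G^*(Y\times\PP^1)$ is uniquely of the form $\pr^*a+(\pr^*b)L$ with
$a,b\in K_G^*(Y)$.
\end{itemize}

The first two are formal. The double mapping cylinder in (K1) and the
telescope in (K2) map to the union by a weak equivalence on every
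fixed-point set, and surjectivity kills the $\varprojlim^1$ term of
Milnor's exact sequence \cite{Milnor}. For compact $Y$, (K3) is the
projective bundle theorem \cite[Proposition~3.9]{Segal} for the bundle
$Y\times v$; the choice of $L$ is immaterial because
$\gamma^{-1}=v-\gamma$. It follows for all $Y$, since
$(a,b)\mapsto\pr^*a+(\pr^*b)L$ is a map of cohomology theories in $Y$
which is an isomorphism on orbits.

Given $L$, we write
\[
\partial:K_G^*(Y\times\PP^1)\to K_G^*(Y),\qquad
\pr^*a+(\pr^*b)L\mapsto b .
\]
This $R(G)$-linear surjection is natural in $Y$, and its kernel is the
image of the injection~$\pr^*$.

\subsection{Paths and meridians in $SU(2)$}

Regard $G$ as the unit sphere in the quaternions $\R\oplus\R^3$, so that
conjugation fixes $\R$ and rotates $\R^3$. The equator consists of the
matrices of trace zero. We identify it with $\PP^1$ by sending such a
matrix to its $\sqrt{-1}$-eigenline. Put
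\[
p_n=(-1)^n\in G,\qquad V_n=G\smallsetminus\{p_{n+1}\}.
\]
Stereographic projection identifies $V_n$ equivariantly with $\R^3$, with
$p_n$ as the origin. For $x\in V_n$, let $[p_n,x]$ be the path given in
these coordinates by $t\mapsto tx$, and let $[x,p_n]$ be its reverse. The
\emph{$n$th meridian} through $u\in\PP^1$ is the concatenation
\[
m_n(u)=[p_{n-1},u]*[u,p_n].
\]
Then $m_{n+1}(u)$ is the reverse of $m_n(u)$, and $m_{n+2}(u)=m_n(u)$.

Paths have domain $[0,1]$, and spaces of paths have the uniform topology.
To \emph{reparametrize} a path is to precompose it with a nondecreasing
surjection of $[0,1]$. Any two such surjections are joined by a linear
homotopy through others. The \emph{truncations} of a path $\eta$ are
$\eta_s(t)=\eta(st)$, for $0\le s\le1$. A \emph{spur} is a path $\eta$
followed by its reverse. To \emph{shrink} a spur within a longer path, we
replace $\eta$ by $\eta_s$, let $s$ decrease from $1$ to $0$, and then
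remove the resulting pause by a linear homotopy of parametrizations. This
homotopy is equivariant and fixes endpoints.

\section{The symmetric subalgebra of $K_G^*((\PP^1)^n)$}\label{sec:sym}

Here we record the two algebraic properties of symmetric polynomials that
will be matched with the geometry of paths.

Let $L_j$ be the pullback of $\gamma^{(-1)^j}$ from the $j$th factor of
$(\PP^1)^n$. By (K3), $K_G^*((\PP^1)^n)$ is a free $R(G)$-module on the
squarefree monomials in the $L_j$. The relations $L_j^2=vL_j-1$ hold, and
they reduce every polynomial to a combination of these monomials. Hence
\begin{equation}\label{eq:presentation}
K_G^*\bigl((\PP^1)^n\bigr)=
R(G)[L_1,\dots,L_n]\big/\bigl(L_j^2-vL_j+1,\ 1\le j\le n\bigr).
\end{equation}
Let $S_n$ permute the $L_j$, and let $\Sym_n$ be the subalgebra of
invariants. Since $S_n$ permutes the monomial basis, $\Sym_n$ is free on
the orbit sums, which are the elementary symmetric polynomials
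$s_0,\dots,s_n$. Take $\partial$ with respect to the last factor and
$L=L_n$. Then $\partial s_0=0$ and
$\partial s_k=s_{k-1}(L_1,\dots,L_{n-1})$ for $k\ge1$. So for $n\ge1$ we
have an exact sequence
\begin{equation}\label{eq:symexact}
0\longrightarrow R(G)\longrightarrow\Sym_n
\xrightarrow{\ \partial\ }\Sym_{n-1}\longrightarrow0 .
\end{equation}

\begin{remark}
One may instead let $S_n$ permute the factors of $(\PP^1)^n$. The
$G$-homeomorphism which applies $\ell\mapsto\ell^\perp$ in each odd
factor turns every $L_j$ into the tautological bundle of the $j$th
factor. It therefore intertwines the two actions and identifies their
algebras of invariants.
\end{remark}

For $1\le j<n$, define
$\delta_j:(\PP^1)^{n-2}\times\PP^1\to(\PP^1)^n$ by
\[
\delta_j\bigl((u_1,\dots,u_{n-2}),u\bigr)
=(u_1,\dots,u_{j-1},u,u,u_j,\dots,u_{n-2}).
\]
Primes will denote classes on $(\PP^1)^{n-2}$.

\begin{lemma}\label{lem:diagonal}
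If $f\in K_G^*((\PP^1)^n)$ and $\delta_j^*f$ lies in the image of $\pr^*$
for every $j$, then $f\in\Sym_n$. Moreover
$\delta_j^*s_k=\pr^*(s'_k+vs'_{k-1}+s'_{k-2})$.
\end{lemma}

\begin{proof}
Let $L=\gamma^{(-1)^j}$ on the last factor of the domain of $\delta_j$.
Then $\delta_j^*$ sends $L_j$ to $L$ and $L_{j+1}$ to $L^{-1}=v-L$. It
sends the other generators, in order, to $L'_1,\dots,L'_{n-2}$, since the
parities of their indices do not change. Write
\[
f=a+bL_j+cL_{j+1}+dL_jL_{j+1},
\]
where $a,b,c,d$ are combinations of squarefree monomials in the other
generators. Then
\[
\delta_j^*f=\pr^*(a'+vc'+d')+\pr^*(b'-c')\,L .
\]
By (K3), this lies in the image of $\pr^*$ exactly when $b=c$, that is,
when $f$ is fixed by the transposition $(j,\,j+1)$. These transpositions
generate $S_n$. For $f=s_k$ we have $a'=s'_k$, $b'=c'=s'_{k-1}$ and
$d'=s'_{k-2}$.
\end{proof}

\section{The crossing filtration and the maps $\Phi_n$}\label{sec:filtration}

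We now introduce the spaces $X_n$ and the maps to them from $(\PP^1)^n$.
Let $E$ be the space of all paths in $G$ starting at $1$.

\begin{definition}
The \emph{crossing number} $c(\omega)$ of $\omega\in E$ is the largest
$n\ge0$ for which there are times $t_1\le\dots\le t_n$ with
$\omega(t_k)=p_k$ for all $k$. It is finite because $\omega$ is uniformly
continuous. For $n\ge0$, define $G$-spaces $X_n\subset U_n\subset E_n$ by
\begin{gather*}
E_n=\{\omega\in E: c(\omega)\le n\},\\
U_n=\{\omega\in E_n:\omega(1)\in V_n\},\qquad
X_n=\{\omega\in E_n:\omega(1)=p_n\}.
\end{gather*}
\end{definition}

Reparametrization does not change the crossing number, and truncation
does not increase it.

\begin{lemma}\label{lem:filtration}\leavevmode
\begin{enumerate}
\item $E_n$ is open in $E$ and is $G$-contractible.
\item If $\omega\in E_n$ and $\eta$ is a path in $V_n$ starting at
$\omega(1)$, then $\omega*\eta\in E_n$.
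\item $E_n=U_n\cup U_{n-1}$ for $n\ge1$.
\item The map
\[
\theta_n:X_n\times V_n\to U_n,\qquad(\omega,x)\mapsto\omega*[p_n,x],
\]
is a $G$-homotopy equivalence over $V_n$, where $U_n\to V_n$ is the
endpoint map. An inverse is $\omega\mapsto(\rho_n(\omega),\omega(1))$,
with $\rho_n(\omega)=\omega*[\omega(1),p_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions $\omega(t_k)=p_k$, for $1\le k\le n+1$, define a
closed subset of the product of $E$ with the compact simplex
$\{0\le t_1\le\dots\le t_{n+1}\le1\}$. Its projection to $E$ is therefore
closed, and this projection is the complement of $E_n$. Truncation
contracts $E_n$ to the constant path.

(2) Suppose $\omega*\eta$ visits $p_1,\dots,p_{n+1}$ in order. Since
$\eta$ misses $p_{n+1}$, the last visit is made by $\omega$, and hence so
are all the others. This contradicts $c(\omega)\le n$.

(3) If $\omega\in E_n\smallsetminus U_n$, then
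$\omega(1)=p_{n+1}\in V_{n-1}$. Also $c(\omega)\le n-1$, since times
$t_1,\dots,t_n$ as in the definition could be extended by $t_{n+1}=1$.

(4) Both maps are well defined by (2). Each of the two composites appends
to $\omega$ a spur lying in $V_n$. Shrinking this spur fixes endpoints,
and by (2) it keeps the path in $E_n$.
\end{proof}

Since $V_n$ is $G$-contractible, (4) shows that $\rho_n:U_n\to X_n$ is a
$G$-homotopy equivalence. For $n\ge1$, the map $\theta_{n-1}$ takes
$X_{n-1}\times\PP^1$ into $U_{n-1}\cap U_n$. Following it by $\rho_n$
gives
\[
\mu_n:X_{n-1}\times\PP^1\to X_n,\qquad
\mu_n(\omega,u)=(\omega*[p_{n-1},u])*[u,p_n].
\]

\begin{definition}
Let $\Phi_0:\pt\to X_0$ be the constant loop, and for $n\ge1$ let
\[
\Phi_n=\mu_n\circ(\Phi_{n-1}\times\id):(\PP^1)^n\to X_n .
\]
Thus $\Phi_n(u_1,\dots,u_n)$ is a fixed reparametrization of
$m_1(u_1)*\dots*m_n(u_n)$.
\end{definition}

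\begin{lemma}\label{lem:spur}
Let $1\le j<n$, and let $i:X_{n-2}\to X_n$ be the inclusion. Then
$\Phi_n\circ\delta_j$ is $G$-homotopic to $i\circ\Phi_{n-2}\circ\pr$.
\end{lemma}

\begin{proof}
On the image of $\delta_j$, the meridians $m_j(u)$ and $m_{j+1}(u)$ form
a spur. Shrink it. As soon as $s<1$ the spur no longer reaches $p_j$, and
the whole path has crossing number $n-2$. So the homotopy stays in $X_n$.
Since $m_{k+2}=m_k$, the meridians that remain are those of
$\Phi_{n-2}(u_1,\dots,u_{n-2})$.
\end{proof}

\section{Computation of $\Phi_n^*:K_G^*(X_n)\to K_G^*((\PP^1)^n)$}
\label{sec:computation}

We first derive the topological counterpart of \eqref{eq:symexact}, and
then compare the two sequences. On $X_{n-1}\times\PP^1$ we take
$\partial$ with respect to $L=\gamma^{(-1)^n}$.

\begin{proposition}\label{prop:exact}
For $n\ge1$ there is an exact sequence
\[
0\longrightarrow R(G)\longrightarrow K_G^*(X_n)
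\xrightarrow{\ \partial\mu_n^*\ }K_G^*(X_{n-1})\longrightarrow0 ,
\]
in which the first map is the unit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:filtration}(1) and (3), $U_n$ and $U_{n-1}$ form an
open cover of the $G$-contractible space $E_n$. Their intersection is the
part of $U_{n-1}$ lying over $G\smallsetminus\{\pm1\}$, and
$G\smallsetminus\{\pm1\}$ deformation retracts onto the equator. By
Lemma~\ref{lem:filtration}(4), we therefore have $G$-homotopy
equivalences
\[
X_{n-1}\times\PP^1\xrightarrow{\theta_{n-1}}U_n\cap U_{n-1},\qquad
U_n\xrightarrow{\rho_n}X_n,\qquad
U_{n-1}\xrightarrow{\rho_{n-1}}X_{n-1}.
\]
They turn the two inclusions of the intersection into
$\rho_n\theta_{n-1}=\mu_n$ and $\rho_{n-1}\theta_{n-1}\simeq\pr$. The
Mayer--Vietoris sequence (K1) thus reads
\[
\cdots\to K_G^q(\pt)\to K_G^q(X_n)\oplus K_G^q(X_{n-1})
\xrightarrow{\mu_n^*-\pr^*}K_G^q(X_{n-1}\times\PP^1)\to\cdots .
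\]
By (K3), $\pr^*$ maps the summand $K_G^q(X_{n-1})$ isomorphically onto
the kernel of $\partial$. Dividing by the acyclic subcomplex formed by
these summands and their images leaves an exact sequence
\[
\cdots\to K_G^q(\pt)\to K_G^q(X_n)\xrightarrow{\ \partial\mu_n^*\ }
K_G^q(X_{n-1})\to K_G^{q+1}(\pt)\to\cdots .
\]
The unit $K_G^*(\pt)\to K_G^*(X_n)$ is injective, because its composite
with $\Phi_n^*$ is. Hence the connecting maps vanish.
\end{proof}

\begin{theorem}\label{thm:stage}
For every $n\ge0$, the map $\Phi_n^*$ is an isomorphism of
$R(G)$-algebras from $K_G^*(X_n)$ onto $\Sym_n$. For $n\ge2$, these
isomorphisms identify the restriction
$i^*:K_G^*(X_n)\to K_G^*(X_{n-2})$ with
$s_k\mapsto s'_k+vs'_{k-1}+s'_{k-2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:spur} gives
\begin{equation}\label{eq:spur}
\delta_j^*\,\Phi_n^*=\pr^*\,\Phi_{n-2}^*\,i^*\qquad(1\le j<n).
\end{equation}
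By Lemma~\ref{lem:diagonal}, the algebra map $\Phi_n^*$ therefore takes
values in $\Sym_n$.

The space $X_0$ consists of the loops at the origin of $V_0\cong\R^3$. It
is $G$-contractible, so $\Phi_0^*$ is an isomorphism onto $\Sym_0=R(G)$.
For $n\ge1$, consider the diagram
\[
\begin{CD}
0@>>>R(G)@>>>K_G^*(X_n)@>{\partial\mu_n^*}>>K_G^*(X_{n-1})@>>>0\\
@. @| @VV{\Phi_n^*}V @VV{\Phi_{n-1}^*}V @.\\
0@>>>R(G)@>>>\Sym_n@>{\partial}>>\Sym_{n-1}@>>>0.
\end{CD}
\]
It commutes because $\Phi_n=\mu_n\circ(\Phi_{n-1}\times\id)$ and
$\partial$ is natural. Its rows are exact by
Proposition~\ref{prop:exact} and \eqref{eq:symexact}. By induction and
the five lemma, $\Phi_n^*$ is an isomorphism.

Finally, apply \eqref{eq:spur} to the class $a$ with $\Phi_n^*a=s_k$.
Since $\pr^*$ is injective, the formula in Lemma~\ref{lem:diagonal} gives
$\Phi_{n-2}^*i^*a=s'_k+vs'_{k-1}+s'_{k-2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

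It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $X_{2r}=E_{2r}\cap\Omega G$ are open in $\Omega G$ by
Lemma~\ref{lem:filtration}(1), and they exhaust it because crossing
numbers are finite. By Theorem~\ref{thm:stage}, the inverse system
$K_G^*(X_{2r})$ is isomorphic to the system of algebras $\Sym_{2r}$ with
the maps \eqref{eq:system}. These maps are onto, since the images of
$s_0,\dots,s_{2r-2}$ are related to the basis $s'_0,\dots,s'_{2r-2}$ by a
triangular matrix with ones on the diagonal. Hence (K2) gives
isomorphisms of $R(G)$-algebras
\[
K_G^*(\Omega G)\cong\varprojlim_r K_G^*(X_{2r})
\cong\varprojlim_r\Sym_{2r}.
\]
The presentation \eqref{eq:presentation}, which lies in even degree, and
the basis of $\Sym_{2r}$ were obtained in Section~\ref{sec:sym}.
\end{proof}

\begin{remark}
The same proof computes $K_H^*(\Omega G)$ for every closed subgroup
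$H\subset G$, with $R(H)$ in place of $R(G)$, since (K1)--(K3) hold for
$K_H^*$.
\end{remark}

\begin{remark}
In \cite{HJSproduct} the algebra $\Sym_{2r}$ appears as $K_G^*(F_{2r})$,
where $F_{2r}\subset\Omega G$ is the space of loops of the form
$\sum_{|k|\le r}a_kz^k$. We have not needed this fact, but it follows
from Theorem~\ref{thm:stage} and the additive results of
\cite{HJSmodule}. The trace of a loop in $F_{2r}$ has at most $2r$ zeros
on the circle, and every crossing meets the equator, so
$F_{2r}\subset X_{2r}$. By \cite{HJSmodule}, $K_G^*(F_{2r})$ is free of
rank $2r+1$ and restriction to it from $\Omega G$ is onto. Thus
$K_G^*(X_{2r})\to K_G^*(F_{2r})$ is a surjection between free modules of
the same finite rank, and so is an isomorphism.
\end{remark}

\end{document}
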